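\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Hlin}{\mathcal{H}_{lin}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\err}{\mathrm{err}}

\title{Learning Linear Utilities from Revealed Preferences:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balcan, Daniely, Mehta, Urner and Vazirani~\cite{BDMUV} proved that a linear utility function over $d$ goods can be learned efficiently from $O((d\log(1/\epsilon)+\log(1/\delta))/\epsilon)$ observed purchases, and that $\Omega((d-1+\log(1/\delta))/\epsilon)$ are necessary. Their proof passes through the theory of multi-class learning.

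We give a short, self-contained proof. The learner outputs the \emph{least} utility vector that explains each purchase with a margin. Every positive coordinate of this vector is held up by a single observation, and a union bound then shows that $(5d+2\ln(1/\delta))/\epsilon$ observations suffice. The only outside result we use is that linear programs can be solved in polynomial time.
\end{abstract}

\section{Introduction}

Economic theory models a buyer as choosing the best bundle of goods that her budget allows. Revealed preference analysis, which goes back to Samuelson~\cite{Samuelson}, asks what these choices say about her utility function. Classical results such as Afriat's theorem~\cite{Afriat} construct a utility function that fits the purchases on record, but make no promise about the next purchase.

Beigman and Vohra~\cite{BV} posed the prediction problem in the language of statistical learning, and showed that monotonicity and concavity alone do not make it solvable. Zadimoghaddam and Roth~\cite{ZR} turned to linear utilities. By estimating the ratio of values separately for each pair of goods, they learned from roughly $d^2/\epsilon$ examples. Balcan et al.~\cite{BDMUV} showed that the right answer is roughly $d/\epsilon$. They encode bundles as labels of a linear multi-class problem, and prove that the multi-class SVM coincides with a compression algorithm of Daniely and Shalev-Shwartz~\cite{DS}. As this SVM has exponentially many constraints, they also build a separation oracle, which computes a second best bundle. Their lower bound comes from the Natarajan dimension.

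Later work has sharpened the general tools. Bousquet, Hanneke, Moran and Zhivotovskiy~\cite{BHMZ} removed the factor $\log(1/\epsilon)$ for \emph{stable} compression schemes, including the SVM. Most recently, Fatemi, Maskan, Sra and Mohajerin Esfahani~\cite{FMSM} removed it from the bound of~\cite{DS}, in the setting of inverse optimization. They solve a convex program with a margin constraint for every competing action, and apply the scenario theorem of Campi and Garatti~\cite{CG}. These results cover far more than linear utilities. In each of them, convex geometry explains why about $d$ examples determine the hypothesis.

\subsection{Our Results}

We reprove the main theorem of~\cite{BDMUV}, on linear utilities, including its efficiency claim and its lower bound (Theorem~\ref{t:main}). The proof rests on the observation that the buyer's problem is \emph{monotone}. A purchase says that one good is worth enough compared to another, so it bounds one unknown from below by an increasing function of another. If we push all the unknowns down as far as they will go, then each is stopped by zero or by one constraint. A one-line scaling argument shows that these at most $d$ constraints determine the result.

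This replaces the multi-class encoding, the convex geometry and the separation oracle. The hypothesis is itself a linear utility function, and the distribution may give positive probability to ties, which~\cite{BDMUV} assume away. Table~\ref{t:overview} compares the bounds. Ours has no factor $\log(1/\epsilon)$, but this rate also follows from~\cite{BHMZ,FMSM}, and our contribution is the proof. We do not treat general linear multi-class problems or the other utility classes of~\cite{BDMUV}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|l|}\hline
 & {\bf Examples} (constant $\delta$) & {\bf Argument} \\ \hline\hline
\cite{ZR} & $O(d^2\log d/\epsilon)$ & one interval for each pair of goods \\ \hline
\cite{BDMUV} & $O(d\log(1/\epsilon)/\epsilon)$ & SVM, compression theorem of \cite{DS}, separation oracle \\ \hline
\cite{FMSM} & $O(d/\epsilon)$ & convex program, scenario theorem of \cite{CG} \\ \hline
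Here & $O(d/\epsilon)$ & one tight constraint for each good, union bound \\ \hline
\end{tabular}
\caption{Upper bounds for markets with $d$ goods}
\label{t:overview}
\end{table}

Several ingredients are borrowed. The pairwise comparisons are those of~\cite{ZR}. Imposing a margin is the idea behind the SVM, and Birge, Li and Sun~\cite{BLS} also add a margin to linear constraints in a noisy version of this problem. Least elements of polyhedra were studied by Cottle and Veinott~\cite{CV}, and our scaling step is a form of the familiar comparison argument from dynamic programming. Learning by compression is due to Littlestone and Warmuth~\cite{LW}, and the union bound over blocks is that of~\cite{BHMZ}. The lower bound runs the argument of Ehrenfeucht, Haussler, Kearns and Valiant~\cite{EHKV} on the price vectors of~\cite{BDMUV}. We prove what we need from each of these.

\section{Preliminaries}

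We use the model of~\cite{ZR,BDMUV}. There are $d$ divisible goods, and a bundle is a vector $x\in[0,1]^d$. Given prices $p$ and a budget $B\ge0$, a buyer with utility function $U$ maximizes $U(x)$ subject to $\inner{p,x}\le B$. Among the maximizers she takes a cheapest one, and among those the lexicographically first. We write $\CB_U(p,B)$ for this bundle. Prices are positive until Section~\ref{s:ext}, which covers free goods and other tie-breaking rules.

\subsection{Linear utility functions}

The class $\Hlin$ consists of the functions $U_a(x)=\inner{a,x}$ with $a\in\Rplus^d$. Rescaling $a$ does not change the buyer's behavior, so we do not normalize it.

Moving money to a good with a larger ratio $a_i/p_i$ raises utility, and a cheapest maximizer contains no good with $a_i=0$. So $\CB_{U_a}(p,B)$ is given by the usual \emph{greedy rule}:
\begin{quote}
List the goods with $a_i>0$ by decreasing $a_i/p_i$, with the larger index first in a tie. Go down the list, buying as much of each good as the remaining money allows.
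\end{quote}
In particular, at most one good is bought fractionally, and if one is, the whole budget is spent.

\subsection{Learning model}

\begin{definition}[Learning from revealed preferences]\label{d:learn}
A learner receives $m$ examples $(p,B,\CB_U(p,B))$, where the pairs $(p,B)$ are drawn independently from a distribution $P$. It outputs a utility function $V$, whose \emph{error} is
\[
\Pr_{(p,B)\sim P}\bigl[\,U(\CB_V(p,B))\ne U(\CB_U(p,B))\,\bigr].
\]
It \emph{$(\epsilon,\delta)$-learns} $\Hlin$ if, for every $P$ and every $U\in\Hlin$, the error is at most $\epsilon$ with probability at least $1-\delta$. Here $\epsilon,\delta\in(0,1)$.
\end{definition}

\section{Efficiently learning from monotone constraints}

We first describe the learner in a form that does not mention markets.

\begin{definition}
A constraint on $w\in\Rplus^d$ is \emph{monotone} if it has one of the forms
\[
w_i\ \ge\ \alpha+\beta w_j\quad(\alpha>0,\ \beta\ge0)\qquad\text{or}\qquad w_i=0 .
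\]
\end{definition}

Suppose that each example $z$ carries a finite set $C(z)$ of monotone constraints, and that the constraints of any finitely many examples have a common solution.

\begin{algo}\label{a:lp}
Given a sample $S$, return a vector $w(S)\in\Rplus^d$ that minimizes $w_1+\dots+w_d$ subject to $C(z)$ for all $z\in S$.
\end{algo}

\begin{remark}\label{r:eff}
This is an explicit linear program, feasible and bounded below. So a minimizer exists, and for rational data it can be found in polynomial time~\cite{Khachiyan}.
\end{remark}

For a distribution over examples, write $\err(w)=\Pr_z[\,w\text{ violates some constraint in }C(z)\,]$.

\begin{theorem}\label{t:monotone}
If $S$ consists of $m\ge(5d+2\ln(1/\delta))/\epsilon$ independent examples, then $\err(w(S))\le\epsilon$ with probability at least $1-\delta$.
\end{theorem}

The proof uses the following claim.

\begin{claim}\label{c:tight}
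For every finite sample $S$ the minimizer $w(S)$ is unique, and there is a subsample $K$ of at most $d$ examples such that $w(T)=w(S)$ whenever $K\subseteq T\subseteq S$.
\end{claim}

\begin{proof}
Let $b$ be a minimizer for $S$. For each $i$ with $b_i>0$, some constraint $w_i\ge\alpha+\beta w_j$ is tight at $b$. Otherwise we could lower $b_i$ slightly, since lowering a variable cannot break a constraint in which it appears only on the right. Choose one tight constraint for each such $i$, and let $K$ contain one example supplying each of them.

Every $w\in\Rplus^d$ that satisfies the chosen constraints has $w\ge b$ coordinatewise. If not, then $\lambda=\min\{w_i/b_i : b_i>0\}$ is less than $1$. We have $w\ge\lambda b$, and at an index $i$ attaining the minimum, the chosen constraint gives the contradiction
\[
w_i\ \ge\ \alpha+\beta w_j\ \ge\ \alpha+\lambda\beta b_j\ >\ \lambda(\alpha+\beta b_j)\ =\ \lambda b_i\ =\ w_i .
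\]
Thus, for $K\subseteq T\subseteq S$, the vector $b$ is feasible for $T$ and lies below every feasible vector. It is therefore the only minimizer for $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:monotone}]
As in~\cite{BHMZ}, split the $m$ positions in advance into $2d$ blocks, each of size at least $\lfloor m/2d\rfloor$. For a set $I$ of $d$ blocks, let $S_I$ be the examples in those blocks. By Claim~\ref{c:tight}, there is an $I$ with $w(S_I)=w(S)$, and this vector satisfies the constraints of all the examples.

For a fixed $I$, at least $m/2-d$ examples lie outside $S_I$, and they are independent of $w(S_I)$. So the probability that $w(S_I)$ has error above $\epsilon$ and yet satisfies all their constraints is at most $(1-\epsilon)^{m/2-d}$. There are at most $4^d$ sets $I$, so
\[
\Pr[\err(w(S))>\epsilon]\ \le\ 4^d\,e^{-\epsilon m/2+d}\ \le\ (4e^{-3/2})^d\,\delta\ \le\ \delta. \qedhere
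\]
\end{proof}

\section{Statistical learning from revealed preferences}

\subsection{Linear utilities}

It remains to express a purchase by monotone constraints.

\begin{theorem}\label{t:main}
There is a polynomial-time algorithm that $(\epsilon,\delta)$-learns $\Hlin$ from any
\[
m\ \ge\ \frac{5d+2\ln(1/\delta)}{\epsilon}
\]
examples, and outputs a linear utility function. Conversely, for $d\ge2$, $\epsilon\le1/8$ and $\delta\le1/4$, every algorithm that $(\epsilon,\delta)$-learns $\Hlin$ needs
\[
m\ \ge\ \frac{d-1+\ln(1/\delta)}{32\,\epsilon}
\]
examples, even on distributions without ties.
\end{theorem}

\begin{proof}
Let $U_a$ be the buyer's utility function. For an example $z=(p,B,x)$, let $C(z)$ consist of
\begin{align}
w_i&\ge1 &&\text{if } x_i>0, \label{e:bought}\\
w_i/p_i&\ge1+w_j/p_j &&\text{if } x_i>0,\ x_j<1 \text{ and } i\ne j, \label{e:order}\\
w_j&=0 &&\text{if } x_j<1 \text{ and } \inner{p,x}<B. \label{e:left}
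\end{align}
These are at most $d^2+d$ monotone constraints (multiply~\eqref{e:order} by $p_i$), and the learner can read them off the example. We check two properties.

\medskip\noindent\emph{Any finitely many examples have a common solution.}
By the greedy rule, $a_i>0$ in~\eqref{e:bought} and $a_j=0$ in~\eqref{e:left}. In~\eqref{e:order}, good $i$ is on the buyer's list and good $j$ does not precede it. So either $a_i/p_i>a_j/p_j$, or these ratios are equal and positive and $i>j$. Put $a'_i=(1+i\eta)a_i$. For small enough $\eta>0$, we get $a'_i/p_i>a'_j/p_j$ in each of the finitely many cases. A large multiple of $a'$ then satisfies all the constraints.

\medskip\noindent\emph{If $w$ satisfies $C(z)$, then $\CB_{U_w}(p,B)=x$.}
Run the greedy rule for $w$. By~\eqref{e:bought}, every good present in $x$ is on the list. By~\eqref{e:order}, the goods with $x_i=1$ come first, followed by the fractional good of $x$ if there is one. If $\inner{p,x}=B$, the money therefore runs out exactly when $x$ has been bought. If $\inner{p,x}<B$, there is no fractional good, and by~\eqref{e:left} the list ends when $x$ has been bought.

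\medskip
The learner runs Algorithm~\ref{a:lp}, which takes polynomial time by Remark~\ref{r:eff}, and outputs $U_{w(S)}$. By the first property, Theorem~\ref{t:monotone} applies. By the second, the output predicts the buyer's exact bundle except with probability $\err(w(S))$. This proves the upper bound. The lower bound is proved in Appendix~\ref{s:lower}.
\end{proof}

\subsection{Extensions}\label{s:ext}

\paragraph{Free goods.}
A good with $p_i=0$ does not interact with the budget. The buyer takes all of it if $a_i>0$, and none of it otherwise. We impose $w_i\ge1$ if $x_i=1$ and $w_i=0$ if $x_i=0$, and write \eqref{e:bought}--\eqref{e:left} for the goods with positive prices only. Both properties above still hold, with the same vector $a'$.

\paragraph{Other tie-breaking rules.}
Suppose, as in~\cite{BDMUV}, that the buyer faces ties with probability zero. Then her purchases almost surely follow the greedy rule, whatever tie-breaking rule she uses. The rule used by the hypothesis does not matter either: because~\eqref{e:order} makes the comparisons strict, $x$ is the only cheapest optimal bundle for any $w$ that satisfies $C(z)$. So in this case Theorem~\ref{t:main} holds for every tie-breaking rule.

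\paragraph{Preference orderings.}
In another model from~\cite{BDMUV}, an example reveals the full ranking of the goods by $a_i/p_i$, with no ties. Impose $w_i/p_i\ge1+w_j/p_j$ whenever $i$ is ranked above $j$. A large multiple of $a$ satisfies the constraints of any finite sample, so Theorem~\ref{t:monotone} gives an efficient learner with the same number of examples.

\appendix
\section{The lower bound in Theorem~\ref{t:main}}\label{s:lower}

One distribution gives both terms of the bound. The argument applies to any learner, possibly randomized, that predicts affordable bundles.

Let $k=d-1$. Put $a_1=2$, and choose $a_2,\dots,a_d$ independently and uniformly from $\{1,3\}$. For $j=2,\dots,d$, let $q_j$ be the instance with budget $1$ in which goods $1$ and $j$ cost $1$ and all other goods cost $4$. At $q_j$ the unique optimal bundle is one unit of good $1$ if $a_j=1$, and one unit of good $j$ if $a_j=3$. So the purchase depends only on $a_j$, and no affordable bundle has optimal utility in both cases. Let $P$ give mass $4\epsilon/k$ to each $q_j$, and the remaining mass to the instance with unit prices and budget $0$. Let $M$ be the number of the $m$ draws that fall in $\{q_2,\dots,q_d\}$.

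Fix the drawn instances and the learner's random bits, and suppose that $M<k/2$. Then more than $k/2$ of the $q_j$ are unseen. Pair each target $a$ with the target obtained by switching $a_j$ for every unseen $q_j$. The two targets produce the same sample, and hence the same predictions. Each unseen $q_j$ is mispredicted for at least one of them. So for one of the two, more than $k/4$ of the $q_j$ are mispredicted, and the error exceeds $\epsilon$.

Averaged over the targets, the learner thus fails with probability at least $\frac12\Pr[M<k/2]$. If it $(\epsilon,\delta)$-learns $\Hlin$, then
\[
\Pr[M<k/2]\ \le\ 2\delta\ \le\ \sqrt\delta\ \le\ \tfrac12 .
\]
Markov's inequality gives $\frac12\le\Pr[M\ge k/2]\le8\epsilon m/k$, so $m\ge k/(16\epsilon)$. Also, since $\epsilon\le1/8$,
\[
e^{-8\epsilon m}\ \le\ (1-4\epsilon)^m\ =\ \Pr[M=0]\ \le\ \sqrt\delta,
\]
so $m\ge\ln(1/\delta)/(16\epsilon)$. The average of these two bounds is $m\ge(d-1+\ln(1/\delta))/(32\epsilon)$. \qed

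\end{document}
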